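\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\Sl}{\mathcal S}
\newcommand{\Aa}{\mathcal A}
\newcommand{\ep}{\epsilon}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Infinitesimal Cherednik algebras and $W$-algebras]
{A short proof that infinitesimal Cherednik algebras are $W$-algebras}
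\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Losev and Tsymbaliuk that identifies the universal
infinitesimal Cherednik algebras of $\gl_n$ and $\spn_{2n}$ with the $W$-algebras of $1$-block
nilpotent elements. One argument covers both types. It quotes no theorem about infinitesimal
Cherednik algebras, and it needs neither Poisson centers nor an explicit form of the Slodowy slice.
\end{abstract}

\maketitle

\section*{Introduction}

Two families of algebras appear below. The finite $W$-algebras $U(\g,e)$ quantize Slodowy slices
\cite{P1,GG}. The infinitesimal Cherednik algebras of \cite{EGG} are given by generators and
relations. Losev and Tsymbaliuk \cite[Theorem 2.2]{LT} proved that the universal versions
$H_m(\gl_n)$ and $H_m(\spn_{2n})$ of the latter are isomorphic to $U(\ssl_{n+m},e_m)$ and
$U(\spn_{2n+2m},e_m)$, and that the isomorphisms are essentially unique. We reprove this theorem
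in full.

The whole difficulty lies in one commutator of generators of the $W$-algebra. To control it,
\cite{LT} uses the classification theorem \cite[Theorem 4.2]{EGG} and its Poisson version, the
Poisson centers of the classical Cherednik algebras \cite[Theorems 5.1 and 7.1]{DT}, the Poisson
center of the slice, and an expansion of the characteristic polynomial on an explicit matrix model
of the slice in each type. It is remarked there that the last three can be traded for the theorem of
\cite{LNS} on universal Poisson deformations. The orthogonal analogue in \cite{Ts} begins by
developing the same tools for $\mathfrak{so}_N$.

We replace all of these by two observations. First, let $X$ be a point of the slice and let $A$ be
its block on the space where the $\ssl_2$-triple acts by zero. If $X$ is block diagonal, then
$\det(1-\tau X)/\det(1-\tau A)$ is a polynomial of known degree. The next coefficient of this series
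therefore vanishes on block diagonal matrices, which determines it up to a scalar. Taking its
Poisson bracket with one generator gives the leading term of the commutator. Second, the Jacobi
identity, restricted to a Cartan subalgebra, says that all monomials of the same degree in a certain
polynomial have equal coefficients. This accounts for the lower terms. The only results we quote are
the basic properties of $W$-algebras and Kostant's theorem on the principal slice.

Several ideas are borrowed. The choice of generators, the reduction to Claim~\ref{claim}, and the
use of the $(m+1)$-st coefficient of the characteristic polynomial come from \cite{LT}. Tikaradze
\cite[Sections 2 and 4]{Ti} noted that the relations of an infinitesimal Cherednik algebra of $\gl_n$
are encoded in its Casimir element, and he computed with it on diagonal matrices, as do \cite{DT,Ts}.
Casimir functions are used in \cite{DSV} to determine the Poisson bracket of a subregular slice.
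Proposition~\ref{jacobi}(ii) is essentially the ``only if'' half of \cite[Theorem 4.2]{EGG}; we
give it an elementary proof.

\medskip
The text is arranged as follows.

\medskip
$\bullet$ Section 1 introduces both families of algebras and lists the facts that we quote.

\medskip
$\bullet$ Section 2 states the theorem and derives it from Claim~\ref{claim}.

\medskip
$\bullet$ Section 3 computes the Poisson bracket on the slice, which proves that claim.

\medskip
$\bullet$ The Appendix proves Proposition~\ref{jacobi}.

\section{Basic definitions}

\subsection{The two cases}
Let $n\geq1$. Let $V_n$ be the vector representation of $\gl_n$, and $(V_{2n},\omega)$ that of
$\spn_{2n}$. We treat the following cases together:
\[
\begin{array}{c|c|c|c|c|c|c}
 &\ep& m& L& Q& V& J\\ \hline
\text{(a)}&1& m\geq2& V_n&\mathrm{GL}_n& V_n\oplus V_n^*&\{0,\dots,m-2\}\\
\text{(b)}&2& m\geq1& V_{2n}&\mathrm{Sp}_{2n}& V_{2n}&\{0,\dots,m-1\}
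\end{array}
\]
Put $\q=\operatorname{Lie}Q$ and $d=\ep m+1$. Fix a basis $y_1,\dots,y_n,x_1,\dots,x_n$ of $V$. In
case (a) it consists of dual bases of $V_n$ and $V_n^*$. In case (b) it is a Darboux basis with
$\omega(y_i,x_i)=1$. A vector in a $Q$-module is \emph{even} or \emph{odd} if $-1\in Q$ multiplies
it by $1$ or by $-1$.

Traces and determinants of elements of $\q$ are taken on $L$. We identify $S(\q)$ with $\CC[\q]$
by the form $\ep^{-1}\tr(AB)$.\footnote{Rescaling this form changes $H_m$ only by a rescaling of the
$\z_j$ and of $V_n^*$ or $V_{2n}$. This does not affect Theorem~\ref{main}.}
Let $\lambda_i\in\q$ send $y_i\mapsto y_i$, $x_i\mapsto-x_i$ and kill the other basis vectors. The
$\lambda_i$ form an orthonormal basis of a Cartan subalgebra $\ft$. Restriction of functions to
$\ft$ is the homomorphism $S(\q)\to\CC[\lambda_1,\dots,\lambda_n]$ that fixes the $\lambda_i$ and
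kills the root vectors. Put $\mu_i=\lambda_i^\ep$ and $\partial_i=\partial/\partial\mu_i$.

Define $h_j\in S(\q)$ by $\det(1-\tau A)^{-1}=\sum_jh_j(A)\tau^{\ep j}$. On $\ft$, $h_j$ is the sum
of all monomials of degree $j$ in $\mu_1,\dots,\mu_n$.

\subsection{The algebras $H_m(\gl_n)$ and $H_m(\spn_{2n})$}
Following \cite{EGG}, define equivariant skew pairings $\gamma_j:V\times V\to S(\q)$. In case (a)
they vanish on $V_n\times V_n$ and on $V_n^*\times V_n^*$, and
\[
\sum_j\gamma_j(y,x)(A)\,\tau^j=\frac{(x,(1-\tau A)^{-1}y)}{\det(1-\tau A)},
\qquad y\in V_n,\ x\in V_n^*.
\]
In case (b),
\[
\sum_j\gamma_j(v,w)(A)\,\tau^{2j}=\frac{\omega(v,(1-\tau^2A^2)^{-1}w)}{\det(1-\tau A)},
\qquad v,w\in V.
\]
In both cases $\gamma_j$ takes values in $S^{\ep j}(\q)$, and evaluation on a diagonal $A$ gives
\begin{equation}\label{diag}
\gamma_j(y_i,x_i)|_\ft=\partial_ih_{j+1}\neq0.
\end{equation}
Let $r_j=\Sym\circ\gamma_j$, where $\Sym:S(\q)\to U(\q)$ is the symmetrization. (In case (b), this
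pairing is called $r_{2j}$ in \cite{LT}.)

\begin{defn}[\cite{LT}]
The algebra $H_m=H_m(\q)$ is generated by $U(\q)$, $V$ and central elements $\z_j$, $j\in J$, with
the relations $[B,v]=B(v)$ for $B\in\q$, $v\in V$, and
\begin{equation}\label{rel}
[v,w]=r_m(v,w)+\sum_{j\in J}\z_j\,r_j(v,w),\qquad v,w\in V.
\end{equation}
It is filtered by $\deg\q=2$, $\deg V=d$, $\deg\z_j=2\ep(m-j)$.
\end{defn}

The relations express each commutator of generators through terms of lower degree. Hence $F_kH_m$ is
spanned by the ordered monomials of degree at most $k$.

The next statement explains why the $r_j$ occur. It is proved in the Appendix.

\begin{prop}\label{jacobi}
Let an algebra $\Aa$ contain a subspace $V$ and a subalgebra $R=U(\q)\otimes Z$, with $Z$ central in
$\Aa$. Assume that $[B,v]=B(v)$ for $B\in\q$, $v\in V$, and that multiplication $V\otimes R\to\Aa$
is injective.

(i) An element of $R$ that commutes with $V$ lies in $Z$.

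(ii) If $[V,V]\subset R$, then there are unique $\eta_j\in Z$, almost all zero, such that
$[v,w]=\sum_j\eta_j\,r_j(v,w)$ for all $v,w\in V$.
\end{prop}

\subsection{$W$-algebras}
Let $M$ be a space of dimension $\ep m$, symplectic in case (b). Let $\g$ be $\ssl(L\oplus M)$ in
case (a) and $\spn(L\oplus M)$ in case (b). Let $e_m\in\g$ be the nilpotent element that is zero on
$L$ and is a single Jordan block on $M$, and let $\chi\in\g^*$ be its image under the Killing form.
We identify $\g^*$ with $\g$ by the form $\ep^{-1}\tr(XY)$, so that $\chi$ becomes a nonzero multiple
$e$ of $e_m$. Complete $e$ to an $\ssl_2$-triple $(e,h,f)$ acting by zero on $L$. Let $\g(i)$ be the
eigenspaces of $\ad h$, and let $\m$ be the sum of $\bigoplus_{i\leq-2}\g(i)$ and a subspace of
$\g(-1)$ that is Lagrangian for $\chi([\cdot,\cdot])$. The $W$-algebra is
\[
W=U(\g,e_m)=\bigl(U(\g)/U(\g)\{\xi-\chi(\xi):\xi\in\m\}\bigr)^{\ad\m},
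\]
with its Kazhdan filtration $F_\bullet$. The Slodowy slice is $\Sl=e+\g^f$, where $\g^f$ is the
centralizer of $f$. The algebra $\CC[\Sl]$ is graded, with the linear coordinates on
$\g^f\cap\g(-i)$ in degree $i+2$.

The group $Q$ acts on $\g$ by conjugation and fixes the triple. This embeds $\q$ into $\g$ (in case
(a), one subtracts a scalar matrix to make the trace zero). We write $A$ and $A'$ for the diagonal
blocks of $X\in\Sl$ on $L$ and on $M$. Then $B\in\q$ defines the function $\ep^{-1}\tr(BA)$ on $\Sl$,
so that $S(\q)\to\CC[\Sl]$ is the pullback along $X\mapsto A$.

We use three known facts.

\medskip
(F1) (\cite[Theorem 4.1]{GG}, \cite{P1}) One has $[F_kW,F_lW]\subset F_{k+l-2}W$, and restriction
of symbols to $\Sl$ gives an isomorphism $\gr W\cong\CC[\Sl]$. In particular, $\CC[\Sl]$ is a Poisson
algebra, and the symmetrization of an invariant $p\in S^k(\g)$ gives a central element of $F_{2k}W$
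with symbol $p|_\Sl$.

\medskip
(F2) (\cite{GG}, \cite[Section 2]{P2}) The group $Q$ acts rationally on the filtered algebra $W$,
inducing the natural action on $\CC[\Sl]$. There is a Lie algebra embedding $\iota:\q\to F_2W$ such
that $\iota(B)$ has symbol $B|_\Sl$ and $\ad\circ\,\iota$ is the differential of this action.

\medskip
(F3) (\cite[Theorem 7]{Ko}) Let $\fl$ be $\gl(M)$ in case (a) and $\spn(M)$ in case (b), so that $e$
is principal in $\fl$. The coefficients of $\tau^\ep,\tau^{2\ep},\dots,\tau^{m\ep}$ in
$\det(1-\tau A')$ are free generators of the algebra of functions of $A'\in e+\fl^f$.

\section{Main Theorem}

Define $c_j\in\CC[\Sl]$, of degree $2\ep j$, by $\det(1-\tau X)=\sum_jc_j\tau^{\ep j}$. By (F1), each
$c_j$ is the symbol of a central element of $W$, and so is Poisson central. For $j\in J$ choose a
central $z_j\in F_{2\ep(m-j)}W$ with symbol $c_{m-j}$. Let $Z$ be the subalgebra generated by the
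$z_j$, and $R$ the subalgebra generated by $Z$ and $\iota(\q)$.

As a $(Q\times\ssl_2)$-module, the off-diagonal part of $\g$ is $V\otimes M$. Hence the off-diagonal
linear coordinates on $\Sl$ span a copy of $V^*\cong V$ in degree $d$. Fix any $Q$-equivariant
identification of this copy with $V$. (In case (a), \cite{LT} takes $y_i=E_{i,n+m}|_\Sl$.) These
coordinates cut out the set $\Sl_0\subset\Sl$ of block diagonal matrices.

\begin{lem}\label{gens}
(i) $\CC[\Sl]=S(V)\otimes S(\q)\otimes\CC[c_{m-j}:j\in J]$.

(ii) The symbol map identifies the odd part of $F_dW$ with $V$. Let $\Theta:V\to F_dW$ be its inverse.
Then $[\iota(B),\Theta(v)]=\Theta(B(v))$, and the ordered monomials of degree at most $k$ in bases
of $\Theta(V)$, $\iota(\q)$ and in the $z_j$ form a basis of $F_kW$. In particular,
$R\cong U(\q)\otimes Z$.

(iii) Every even element of $F_{2\ep m}W$ lies in $R$.
\end{lem}

\begin{proof}
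(i) The set $\Sl_0$ consists of the pairs $A\in\q$, $A'\in e+\fl^f$ with $\tr A+\tr A'=0$. On it,
\begin{equation}\label{block}
\det(1-\tau X)=\det(1-\tau A)\det(1-\tau A').
\end{equation}
So $c_1,\dots,c_m$ differ from the coordinates in (F3) by a unitriangular substitution that is
polynomial in $A$. The trace condition reads $c_1=0$ in case (a) and is empty in case (b). Hence $A$
and the $c_{m-j}$, $j\in J$, are free coordinates on $\Sl_0$. These $c_{m-j}$ are even and have degree
less than $2d$, so they do not involve the off-diagonal coordinates. This proves (i).

(ii) By (i), the odd part of $\CC[\Sl]$ in degrees at most $d$ is $V$. The assertions now follow from
(F1), (F2) and (i).

(iii) The group $Q$ is connected, so $\iota(\q)$ and all central elements of $W$ are even. An even
basis monomial outside $R$ thus has at least two factors from $\Theta(V)$, and its degree is at least
$2d>2\ep m$.
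\end{proof}

In case (a), $\iota$ and $\Theta|_{V_n}$ together form the map $\gl_n\ltimes V_n\to W$ of
\cite[Lemma 2.1]{LT}. We can now state the theorem of Losev and Tsymbaliuk.

\begin{thm}\label{main}
(a) Let $m\geq2$. Exactly one isomorphism of filtered algebras $H_m(\gl_n)\to U(\ssl_{n+m},e_m)$
agrees with $\iota$ on $\ssl_n$ and with $\Theta$ on $V_n$.

(b) Let $m\geq1$. Exactly two isomorphisms of filtered algebras
$H_m(\spn_{2n})\to U(\spn_{2n+2m},e_m)$ agree with $\iota$ on $\spn_{2n}$. They differ by the
automorphism that is $-1$ on $V_{2n}$ and fixes $\spn_{2n}$ and the $\z_j$.
\end{thm}

\begin{proof}
Put $\iota_s(B)=\iota(B)+s\tr B$, where $s\in\CC$ in case (a) and $s=0$ in case (b). Both (F2) and
Lemma~\ref{gens} hold with $\iota_s$ in place of $\iota$, and $R$ is unchanged.

\medskip
\emph{Step 1: the commutator.}
The element $[\Theta(v),\Theta(w)]$ is even and lies in $F_{2d-2}W=F_{2\ep m}W$, so it lies in $R$. By
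Proposition~\ref{jacobi}(ii),
\begin{equation}\label{comm}
[\Theta(v),\Theta(w)]=\sum_j\eta_j(s)\,\iota_s(r_j(v,w)),\qquad\eta_j(s)\in Z.
\end{equation}
By Lemma~\ref{gens}(ii), symmetrization matches the filtration of $R$ with the filtration of
$S(\q)\otimes Z$ by Kazhdan degree. The $\gamma_j$ are homogeneous of distinct Kazhdan degrees
$2\ep j$, so $\eta_j(s)\in F_{2\ep(m-j)}W$. Thus $\eta_j(s)=0$ for $j>m$, and $\eta_m(s)$ is a scalar.
In case (a), $\eta_{m-1}(s)$ is a scalar too, since all $z_j$ have degree at least $4$. Section 3
proves the following.

\begin{claim}\label{claim}
The scalar $\eta_m(s)$ is nonzero, and for $j\in J$ the element $\eta_j(s)/\eta_m(s)$ has symbol
$c_{m-j}$.
\end{claim}

\emph{Step 2: dependence on $s$ in case (a).}
Let $T_s$ be the automorphism $B\mapsto B+s\tr B$ of $S(\q)$. Then
$\iota_s\circ\Sym=\iota\circ\Sym\circ\,T_s$, as one sees on the powers $B^k$, which span $S(\q)$.
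Hence $\sum_j\eta_j(0)\gamma_j=\sum_j\eta_j(s)T_s\gamma_j$. On $\ft$, $T_s$ adds $s$ to every
$\lambda_i$. Counting monomials gives $\sum_i\partial_ih_{m+1}=(n+m)h_m$, so
\[
T_sh_{m+1}=h_{m+1}+(n+m)s\,h_m+\text{terms of lower degree}
\]
on $\ft$. Using \eqref{diag} and comparing the terms of degrees $m$ and $m-1$ in $\lambda$, we get
\[
\eta_m(s)=\eta_m(0),\qquad\eta_{m-1}(s)=\eta_{m-1}(0)-(n+m)s\,\eta_m(0).
\]
By Claim~\ref{claim}, $\eta_{m-1}(s)$ vanishes for exactly one $s$.

\medskip
\emph{Step 3: the shape of an isomorphism.}
For $a\in\CC$ define $\Theta_a:V\to W$ as follows. In case (a) it is $\Theta$ on $V_n$ and $a\Theta$
on $V_n^*$. In case (b) it is $a\Theta$. We show that any isomorphism $\phi$ as in the theorem
satisfies
\begin{equation}\label{shape}
\phi|_\q=\iota_s,\qquad\phi|_V=\Theta_a,\qquad\phi(\z_j)\in Z
\end{equation}
for some $s$ and $a$.

In case (a), let $I\in\gl_n$ be the identity matrix. The element $\phi(I)$ lies in
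$F_2W=\CC\oplus\iota(\gl_n)$, commutes with $\iota(\ssl_n)$, and satisfies
$[\phi(I),\Theta(y_1)]=\Theta(y_1)$. So $\phi(I)-\iota(I)$ is a scalar, that is, $\phi|_\q=\iota_s$.
In both cases $\phi|_V$ is now $\q$-equivariant, hence $Q$-equivariant. Its image lies in the odd part
of $F_dW$, which is $\Theta(V)$, and Schur's lemma gives $\phi|_V=\Theta_a$. Finally, $\phi(\z_j)$ is
central, hence even, and lies in $F_{2\ep m}W$. By Lemma~\ref{gens}(iii) and
Proposition~\ref{jacobi}(i), it lies in $Z$.

\medskip
\emph{Step 4: existence and count.}
Any assignment of the form \eqref{shape} respects all relations of $H_m$ except possibly \eqref{rel}.
By \eqref{comm} we have $[\Theta_a(v),\Theta_a(w)]=a^\ep[\Theta(v),\Theta(w)]$. The $r_j$ are linearly
independent over $Z$, so \eqref{rel} is respected if and only if
\[
a^\ep\eta_m(s)=1,\qquad\phi(\z_j)=a^\ep\eta_j(s)\ \ (j\in J),\qquad
\text{and, in case (a),}\ \ \eta_{m-1}(s)=0.
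\]
By Claim~\ref{claim} and Step 2, this system has one solution in case (a). In case (b) it has two,
which differ only in the sign of $a$.

Each solution defines a homomorphism $\phi:H_m\to W$ that preserves the filtrations. By
Claim~\ref{claim}, the symbols of the images of the generators are, up to nonzero scalars, the free
generators of $\CC[\Sl]$ from Lemma~\ref{gens}(i). So $\phi$ sends the ordered monomials that span
$F_kH_m$ to a basis of $F_kW$. Hence it maps $F_kH_m$ bijectively onto $F_kW$ for every $k$.
\end{proof}

\section{The Poisson bracket on the slice}

Let $\bar\eta_j$ be the image of $\eta_j(s)$ in the component of $\CC[\Sl]$ of degree $2\ep(m-j)$. It
is a polynomial in the $c_{m-i}$, $i\in J$. The top component of \eqref{comm} is
\begin{equation}\label{top}
\{v,w\}=\sum_{j=0}^m\bar\eta_j\,\gamma_j(v,w).
\end{equation}
Claim~\ref{claim} is therefore a consequence of the following theorem, whose proof uses only
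Lemma~\ref{gens} and \eqref{top}.

\begin{thm}\label{poisson}
There is a constant $\theta\neq0$ such that $\bar\eta_j=\theta c_{m-j}$ for $0\leq j\leq m$.
\end{thm}

\begin{proof}
Let $\Phi$ be the coefficient of $\tau^{\ep(m+1)}$ in $\det(1-\tau X)/\det(1-\tau A)$:
\begin{equation}\label{phi1}
\Phi=c_{m+1}+\sum_{j=0}^mc_{m-j}\,h_{j+1}.
\end{equation}
By \eqref{block}, on $\Sl_0$ this quotient equals $\det(1-\tau A')$, a polynomial in $\tau$ of degree
at most $\ep m$. So $\Phi$ lies in the ideal generated by $V$. It is also $Q$-invariant, hence even,
and has degree $2d+2(\ep-1)$. In the decomposition of Lemma~\ref{gens}(i), this forces $\Phi\in S^2V$
in case (a) and $\Phi\in S^2V\otimes\q$ in case (b).

Each of these spaces has a one-dimensional space of invariants. In case (a) it is spanned by
$\sum_ix_iy_i$. In case (b) it is spanned by the Casimir tensor in $\q\otimes\q$, where we use the
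isomorphism $S^2V\cong\q$, $vw\mapsto\omega(v,\cdot)w+\omega(w,\cdot)v$, which sends $x_iy_i$ to
$-\lambda_i$. Restricting the factor $S(\q)$ to $\ft$, we obtain in both cases
\begin{equation}\label{phi2}
\Phi|_\ft=-\nu\sum_i\lambda_i^{\ep-1}x_iy_i\qquad\text{for some }\nu\in\CC.
\end{equation}

View $\{\Phi,y_1\}$ as a polynomial in the $x_i,y_i$. We compute the coefficient of the monomial
$y_1$, restricted to $\ft$, in two ways.

For $p\in S(\q)$, the coefficient of $y_1$ in $\{p,y_1\}$ restricts to
$\partial(p|_\ft)/\partial\lambda_1$. The $c_j$ are Poisson central, so \eqref{phi1} gives the value
\[
\ep\lambda_1^{\ep-1}\sum_{j=0}^mc_{m-j}\,\partial_1h_{j+1}.
\]
On the other hand, $\Phi$ is a sum of terms $pvw$ with $p\in S(\q)$ and $v,w\in V$. The part
$\{p,y_1\}vw$ of $\{pvw,y_1\}$ is cubic in $V$ and does not contribute. So \eqref{phi2}, \eqref{top}
and \eqref{diag} give the value
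\[
\nu\lambda_1^{\ep-1}\{y_1,x_1\}|_\ft=\nu\lambda_1^{\ep-1}\sum_{j=0}^m\bar\eta_j\,\partial_1h_{j+1}.
\]
Comparing degrees in $\lambda$, we find $\nu\bar\eta_j=\ep c_{m-j}$ for all $j$. Since $c_0=1$, the
case $j=m$ shows that $\nu\neq0$. Take $\theta=\ep/\nu$.
\end{proof}

\begin{rem}
Together with \eqref{top}, this recovers the Poisson isomorphism of \cite[Theorem 3.1]{LT}, apart
from the numerical value of $\theta$, which Theorem~\ref{main} does not need. Step 4 also shows that
the ordered monomials form a basis of $H_m$. The PBW property of $H_m$ is thus a consequence of the
proof.
\end{rem}

\appendix

\section{Proof of Proposition~\ref{jacobi}}

Let $\{B_a\}$ be a basis of $\q$ consisting of the $\lambda_i$ and of root vectors. For
$p\in S(\q)\otimes Z$ and $v\in V$ put
\[
\{p,v\}=\sum_aB_a(v)\otimes\frac{\partial p}{\partial B_a}\ \in\ V\otimes S(\q)\otimes Z.
\]
We extend $\Sym$ by $Z$-linearity. The following lemma is an algebraic form of the identity
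$e^Bve^{-B}=e^B(v)$, which also underlies \cite[Theorem 2.4]{EGG}.

\begin{lem}\label{sym}
A sum $\sum_i[\Sym p_i,v_i]$ vanishes in $\Aa$ if and only if $\sum_i\{p_i,v_i\}=0$.
\end{lem}

\begin{proof}
On $V\otimes S(\q)\otimes Z$ consider the locally nilpotent operator $\delta(v\otimes p)=\{p,v\}$ and
the injective map $\pi(v\otimes p)=v\cdot\Sym p$. For $B\in\q$ we have
$\delta(v\otimes B^k)=kB(v)\otimes B^{k-1}$. Hence in $\Aa$
\[
B^k\cdot v=\sum_l\binom kl\,B^l(v)\cdot B^{k-l}=\pi e^\delta(v\otimes B^k).
\]
The powers $B^k$ span $S(\q)$, so $[\Sym p,v]=\pi(e^\delta-1)(v\otimes p)$ for all $p$. Finally,
$e^\delta-1=(1+\delta/2+\cdots)\delta$ has the same kernel as $\delta$.
\end{proof}

$\bullet$ \emph{Proof of part (i).}
If $\Sym p$ commutes with $V$, then $\{p,v\}=0$ for all $v$. Since $\q$ acts faithfully on $V$, all
$\partial p/\partial B_a$ vanish, and $p\in Z$.

\medskip
$\bullet$ \emph{Proof of part (ii).}
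Write $[v,w]=\Sym\kappa(v,w)$. The skew pairing $\kappa:V\times V\to S(\q)\otimes Z$ is
$\q$-equivariant, hence $Q$-equivariant. Put $\kappa_i=\kappa(y_i,x_i)|_\ft$. On all other pairs of
basis vectors, apart from the $(x_i,y_i)$, $\kappa$ vanishes on $\ft$ for weight reasons. The
conjugates of $\ft$ are dense in $\q$, so the $\kappa_i$ determine $\kappa$. The same holds for any
equivariant skew pairing. By \eqref{diag}, it suffices to find $\eta_j\in Z$ with
$\kappa_i=\sum_j\eta_j\partial_ih_{j+1}$ for all $i$; their uniqueness is clear from degrees.

We have $\kappa_i\in Z[\mu_1,\dots,\mu_n]$. Indeed, in case (b) the element $y_l\mapsto x_l$,
$x_l\mapsto-y_l$ of $Q$ fixes every $y_i\wedge x_i$ and changes the sign of $\lambda_l$ alone.

Let $i\neq j$. The Jacobi identity in $\Aa$ and Lemma~\ref{sym} give
\begin{equation}\label{jac}
\{\kappa(y_i,x_i),y_j\}+\{\kappa(x_i,y_j),y_i\}+\{\kappa(y_j,y_i),x_i\}=0.
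\end{equation}
We take the coefficient of $y_j$ in each term and restrict it to $\ft$. For opposite root vectors
$B,B'$ of our basis, the adjoint action satisfies
\begin{equation}\label{root}
(\ad B')(p)|_\ft=[B',B]\cdot\frac{\partial p}{\partial B}\Big|_\ft,
\end{equation}
because $[B',B_a]$ vanishes on $\ft$ for $B_a\neq B$. Below, root vectors are zero on the basis
vectors not mentioned.

\smallskip
$\circ$ The first term gives $\partial\kappa_i/\partial\lambda_j$.

\smallskip
$\circ$ Let $E_{ij}:y_j\mapsto y_i,\ x_i\mapsto-x_j$, so that $[E_{ij},E_{ji}]=\lambda_i-\lambda_j$.
The second term gives $\partial\kappa(x_i,y_j)/\partial E_{ji}$. By equivariance,
$(\ad E_{ij})\kappa(x_i,y_j)$ restricts to $\kappa_j-\kappa_i$. By \eqref{root}, the contribution is
$(\kappa_j-\kappa_i)/(\lambda_i-\lambda_j)$.

\smallskip
$\circ$ The third term gives $0$ in case (a). In case (b), let $P:x_i\mapsto y_j,\ x_j\mapsto y_i$ and
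$P':y_j\mapsto x_i,\ y_i\mapsto x_j$, so that $[P',P]=-\lambda_i-\lambda_j$. The third term gives
$\partial\kappa(y_j,y_i)/\partial P$, and $(\ad P')\kappa(y_j,y_i)$ restricts to $\kappa_j-\kappa_i$.
The contribution is $(\kappa_i-\kappa_j)/(\lambda_i+\lambda_j)$.

\smallskip
Since $\frac1{\lambda_i-\lambda_j}-\frac1{\lambda_i+\lambda_j}=\frac{2\lambda_j}{\lambda_i^2-\lambda_j^2}$,
equation \eqref{jac} yields the same condition in both cases:
\begin{equation}\label{pde}
\partial_j\kappa_i=\frac{\kappa_i-\kappa_j}{\mu_i-\mu_j},\qquad i\neq j.
\end{equation}
The right side is symmetric in $i$ and $j$. Hence $\kappa_i=\partial_iG$ for some
$G\in Z[\mu_1,\dots,\mu_n]$ without constant term, and \eqref{pde} becomes
\[
\partial_i\partial_j\bigl((\mu_i-\mu_j)G\bigr)=0.
\]
So for every monomial $u$, the coefficient of $u\mu_i\mu_j$ in $(\mu_i-\mu_j)G$ is zero. Equivalently,
$u\mu_i$ and $u\mu_j$ have the same coefficient in $G$. It follows that the coefficient of a monomial
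in $G$ depends only on its degree. Thus $G=\sum_j\eta_jh_{j+1}$ with $\eta_j\in Z$, as required.
\qed

\end{document}
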